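\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Arithmetic Degrees of Monomial Maps]
{An Elementary Computation of the Arithmetic Degrees of Monomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lin's theorem on the arithmetic degrees of a monomial map on a toric variety. The proof includes the case of the torus, due to Silverman, whose argument uses Baker's theorem on linear forms in logarithms. Our only arithmetic inputs are the product formula and Northcott's theorem.
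\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:X\dashrightarrow X$ be a dominant rational selfmap of a normal projective variety over $\Qbar$. Write $X_\varphi(\Qbar)$ for the set of points $P$ such that none of $P,\varphi(P),\varphi(\varphi(P)),\dots$ is a point of indeterminacy of $\varphi$. Fix a Weil height $h_{X,D}$ attached to an ample divisor $D$, and put $h^+_{X,D}=\max\{h_{X,D},1\}$. The \emph{arithmetic degree} of a point $P\in X_\varphi(\Qbar)$ is
\[
\alpha_\varphi(P)=\lim_{k\to\infty}h^+_{X,D}(\varphi^k(P))^{1/k}.
\]
Kawaguchi and Silverman \cite{KS,Sil} conjectured that this limit exists, that its values form a finite set of algebraic integers, and that it equals the dynamical degree $\delta(\varphi)$ when the orbit of $P$ is Zariski dense. The survey \cite{Mat} describes many known cases, as well as counterexamples to the second assertion.

This paper is about monomial maps. An $n\times n$ integer matrix $A=(a_{ij})$ defines an endomorphism of the torus $\T=\Gm^n$,
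\[
\varphi_A(x_1,\dots,x_n)=\Bigl(\prod_j x_j^{a_{1j}},\ \dots,\ \prod_j x_j^{a_{nj}}\Bigr),
\]
and hence a rational selfmap of every toric variety with torus $\T$. For a polynomial $f$, let $\rho(f)$ be the largest absolute value of a complex root of $f$. We give a new proof of the following result of Lin \cite[Theorem A]{Lin}.

\begin{thmA}
Let $X$ be a toric variety and let $\varphi:X\dashrightarrow X$ be the monomial map given by an integer matrix $A$ with $\det A\neq0$. Let $f_1,\dots,f_s\in\Z[t]$ be the monic irreducible factors of $\det(tI-A)$. Then the limit $\alpha_\varphi(P)$ exists for every $P\in X_\varphi(\Qbar)$, and
\[
\{\alpha_\varphi(P)\ |\ P\in X_\varphi(\Qbar)\}=\{1,\rho(f_1),\dots,\rho(f_s)\}.
\]
\end{thmA}

Projectivity of $X$ plays no role in the proof. The height to be used on a general toric variety is specified in Section~\ref{sec:toric}.

For points of $\T$, the theorem is due to Silverman \cite[Corollary 32]{Sil}. He derives it from a description of the points of canonical height zero, whose proof combines a compactness argument, Jordan forms and Baker's theorem. Lin takes this result as given. He then treats the boundary of $X$ by a comparison of polytopes, a lemma on spectral radii of periodic subspaces, and a study of semiconjugate monomial maps. The later work of Matsuzawa and Sano on semi-abelian varieties \cite{MS} also takes Silverman's result as an input.

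Our proof uses none of these steps. In \cite{Sil}, Baker's theorem controls the linear relations among the numbers $\log|x_i|_v$ at a single place $v$. We take all places at once. The vectors $(\log|x_i|_v)_{i,v}$ along an orbit then generate a lattice, the height is a norm on the span of this lattice, and the map acts on the lattice by an \emph{integer} matrix $B$. So the arithmetic degree is the spectral radius of $B$, and the integrality of $B$ forces it to be one of the $\rho(f_j)$. The same argument applies on the boundary, where we only need to know that an iterate of the map satisfies the Cayley--Hamilton identity.

The individual tools are old. The lattice is the one from the proof of Dirichlet's unit theorem, and the view of the height as an $L^1$-norm is developed by Allcock and Vaaler \cite{AV}. Bell, Chen and Hossain \cite{BCH} compare heights with exponents in a finitely generated group to prove a gap theorem for heights along orbits. The reduction to a periodic torus orbit is Lin's idea. The inequality used to pass to an iterate is standard; see the proof of \cite[Proposition 12]{Sil} and \cite[Section 4]{Mat}. Our contribution is to let the map act on the lattice, which makes transcendence theory unnecessary.

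Section~\ref{sec:background} collects the facts we need on heights and toric varieties. Section~\ref{sec:growth} contains the lattice argument and the proof of Theorem~A.

\section{Heights, Toric Varieties and Monomial Maps}
\label{sec:background}

All varieties and points are taken over $\Qbar$. We write $u\asymp u'$ if $C^{-1}u\le u'\le Cu$ for some constant $C\geq 1$.

\subsection{Heights}
Normalize the absolute values $|\cdot|_v$ of a number field $K$ as in \cite[Chapter 1]{BG}. Then the product formula holds, and the Weil height on $\PP^r(K)$ is $h([z_0:\dots:z_r])=\sum_v\log\max_i|z_i|_v$. Put $h^+=\max\{h,1\}$.

On $\Gm^d$ we use the height given by the Segre embedding of $(\PP^1)^d$. By the product formula, for $y\in (K^*)^d$ it equals
\begin{equation}\label{eq:l1}
h(y)=\sum_{i,v}\log\max\{1,|y_i|_v\}=\frac12\sum_{i,v}\bigl|\log|y_i|_v\bigr|.
\end{equation}
Northcott's theorem \cite[Theorem 1.6.8]{BG} says that $K^*$, and hence $(K^*)^d$, has only finitely many elements of height below any given bound.

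\begin{lem}\label{lem:height}
Let $f:U\to U'$ be a morphism between locally closed subvarieties of projective spaces. There is a constant $C$ such that $h^+(f(Q))\le C\,h^+(Q)$ for all $Q\in U$.
\end{lem}

\begin{proof}
Cover $U$ by finitely many open sets, on each of which $f$ is given by forms of a common degree $e$ with no common zero there. On such a set, the triangle inequality at each place gives $h(f(Q))\le e\,h(Q)+O(1)$.
\end{proof}

\subsection{Toric varieties}
\label{sec:toric}
For $\va=(a_1,\dots,a_n)\in\Z^n$, let $\lambda_\va(z)=(z^{a_1},\dots,z^{a_n})$. We need two textbook facts about a toric variety $X=X(\Delta)$; see \cite[Sections 2.3 and 3.1]{Ful}.
\begin{itemize}
\item $X$ is a finite disjoint union of locally closed $\T$-orbits $O_\sigma$, indexed by the cones $\sigma\in\Delta$. Each $O_\sigma$ has a distinguished point $P_\sigma$, and the map $x\mapsto xP_\sigma$ identifies $O_\sigma$ with a quotient torus of $\T$.
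\item The distinguished points are exactly those limits $\lim_{z\to0}\lambda_\va(z)$ which exist in $X$. The limit lies in $\T$ only if $\va=0$.
\end{itemize}

Fix a group isomorphism $O_\sigma\cong\Gm^{d_\sigma}$ for each $\sigma$, and use \eqref{eq:l1} to define $h$ on $X$, one orbit at a time. If $X$ is projective and $D$ is ample, then
\[
h^+_{X,D}\asymp h^+\quad\text{on }X.
\]
To see this, embed $X$ by a very ample multiple of $D$, and apply Lemma~\ref{lem:height} to each isomorphism $O_\sigma\cong\Gm^{d_\sigma}$ and to its inverse. The same holds if $X$ is quasiprojective and the height comes from a projective completion. We may therefore compute arithmetic degrees with $h^+$. For any other toric variety we use $h^+$ to define them.

\subsection{Monomial maps}
If $\psi$ is an endomorphism of an abelian group, written multiplicatively, and $F=\sum c_it^i\in\Z[t]$, we set $F(\psi)(x)=\prod_i\psi^i(x)^{c_i}$. Directly from the definitions,
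\[
F(\varphi_A)=\varphi_{F(A)}\qquad\text{and}\qquad\varphi_A\circ\lambda_\va=\lambda_{A\va}.
\]
Let $\varphi:X\dashrightarrow X$ be the rational map extending $\varphi_A$. The next lemma is a form of the description in \cite[Section 2.7]{Lin}.

\begin{lem}\label{lem:orbit}
If $\varphi$ is defined at one point of $O_\sigma$, then it is defined on all of $O_\sigma$, and there is a cone $\tau\in\Delta$ such that
\[
\varphi(xP_\sigma)=\varphi_A(x)P_\tau\qquad\text{for all }x\in\T.
\]
\end{lem}

\begin{proof}
Let $U$ be the domain of definition of $\varphi$. For $x\in\T$, the morphism $Q\mapsto\varphi_A(x)\varphi(x^{-1}Q)$ on $xU$ agrees with $\varphi$ on $\T$. Hence $xU\subset U$, and $\varphi(xQ)=\varphi_A(x)\varphi(Q)$ for $Q\in U$. In particular $O_\sigma\subset U$. Write $P_\sigma=\lim_{z\to0}\lambda_\va(z)$. Then $\varphi(P_\sigma)=\lim_{z\to0}\lambda_{A\va}(z)$, which is a distinguished point.
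\end{proof}

Applying Lemma~\ref{lem:height} to the finitely many morphisms $O_\sigma\to O_\tau$, we obtain a constant $C\ge1$ such that
\begin{equation}\label{eq:step}
h^+(\varphi(Q))\le C\,h^+(Q)\qquad\text{whenever $\varphi$ is defined at $Q$.}
\end{equation}

\section{Height Growth Along Orbits}
\label{sec:growth}

We begin with the torus. Besides Northcott's theorem, we use two standard facts about a finite-dimensional real vector space. First, a discrete subgroup has a $\Z$-basis that is linearly independent over $\R$ \cite[Proposition I.4.2]{Neu}. Second, for a linear selfmap $B$, the sequence $\norm{B^k}^{1/k}$ tends to the spectral radius $\rho(B)$ (Gelfand's formula).

\begin{prop}\label{prop:torus}
Let $\psi$ be an endomorphism of $\Gm^d$ and let $x\in\Gm^d(\Qbar)$. Suppose that $F(\psi)(x)=\one$ for a monic $F\in\Z[t]$ with $F(0)\ne0$. If $x$ is a torsion point, then $\alpha_\psi(x)=1$. Otherwise $\alpha_\psi(x)$ exists and equals $\rho(g)$ for some monic irreducible factor $g\in\Z[t]$ of $F$.
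\end{prop}

\begin{proof}
Let $\Gamma$ be the group generated by the points $\psi^k(x)$, $k\ge0$. Since $F$ is monic, those with $k<\deg F$ already generate it. So there are a number field $K$ and a finite set $S$ of places of $K$ such that all coordinates of points of $\Gamma$ lie in $K$ and have absolute value $1$ at the places outside $S$. Consider the homomorphism
\[
L:\Gamma\longrightarrow\R^{d|S|},\qquad L(y)=\bigl(\tfrac12\log|y_i|_v\bigr)_{1\le i\le d,\ v\in S},
\]
and give the target the $\ell^1$-norm. By \eqref{eq:l1} we have $\norm{L(y)}=h(y)$.

By Northcott's theorem, bounded sets have finite preimage under $L$. This has two consequences. First, $\ker L$ is finite, so it is the torsion subgroup of $\Gamma$, and $\psi$ maps it into itself. Thus $\psi$ induces an endomorphism of $L(\Gamma)$. Second, $L(\Gamma)$ is discrete, so a $\Z$-basis of it is an $\R$-basis of its span $V$. The induced endomorphism therefore extends to a linear map $B:V\to V$, which has an integer matrix in this basis. With $w=L(x)$, we get
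\[
h(\psi^k(x))=\norm{B^kw}\qquad\text{for all }k\ge0.
\]

If $x$ is a torsion point, then $w=0$ and $\alpha_\psi(x)=1$. Otherwise $V\neq0$, and the vectors $B^iw$ with $i<\deg F$ span $V$. Hence, for a constant $c$ independent of $k$,
\[
\norm{B^k}\le c\max_{i<\deg F}\norm{B^kB^iw}\le c\Bigl(\max_{i<\deg F}\norm{B^i}\Bigr)\norm{B^kw}.
\]
Since also $\norm{B^kw}\le\norm{B^k}\norm{w}$, we conclude that
\begin{equation}\label{eq:growth}
h(\psi^k(x))\asymp\norm{B^k}.
\end{equation}
Gelfand's formula now gives $h(\psi^k(x))^{1/k}\to\rho(B)$.

Finally, $F(B)$ kills $w$, hence every $B^iw$, so $F(B)=0$. The characteristic polynomial of $B$ thus has integer coefficients, and all its roots are roots of $F$. It is therefore a product of irreducible factors of $F$, and $\rho(B)=\rho(g)$ for one such factor $g$. As $g(0)$ is a nonzero integer, $\rho(g)\ge1$, so replacing $h$ by $h^+$ does not change the limit.
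\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem A]
We first show that every listed value occurs. Clearly $\alpha_\varphi(\one)=1$. For each $j$ the integer matrix $f_j(A)$ is singular, so $f_j(A)\va=0$ for some nonzero $\va\in\Z^n$. The point $x=\lambda_\va(2)\in\T$ is not torsion, and
\[
f_j(\varphi_A)(x)=\lambda_{f_j(A)\va}(2)=\one.
\]
Proposition~\ref{prop:torus} with $F=f_j$ gives $\alpha_\varphi(x)=\rho(f_j)$.

Now let $P\in X_\varphi(\Qbar)$ be arbitrary, and put $h_k=h^+(\varphi^k(P))$. There are finitely many $\T$-orbits, so for some $m\ge0$ and $p\ge1$ the points $\varphi^m(P)$ and $\varphi^{m+p}(P)$ lie in the same orbit $O_\sigma$. Applying Lemma~\ref{lem:orbit} $p$ times gives
\[
\varphi^p(xP_\sigma)=\varphi_{A^p}(x)P_\sigma\qquad\text{for all }x\in\T.
\]
So $\psi=\varphi^p|_{O_\sigma}$ is the endomorphism that $\varphi_{A^p}$ induces on the quotient torus $O_\sigma$. By the Cayley--Hamilton theorem, $F(\psi)$ is trivial for $F=\det(tI-A^p)$. Proposition~\ref{prop:torus}, applied to the point $\varphi^m(P)$, shows that
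\[
\beta=\lim_{q\to\infty}h_{m+pq}^{1/q}
\]
exists and is either $1$ or $\rho(g)$ for an irreducible factor $g$ of $F$. Any root of $g$ has the form $\mu^p$, where $\mu$ is a root of some $f_j$. Taking Galois conjugates, we see that the roots of $g$ are exactly the $p$-th powers of the roots of this $f_j$. Hence $\rho(g)=\rho(f_j)^p$.

It remains to pass to the whole sequence. For $k\ge m$, let $q=\lfloor(k-m)/p\rfloor$. By \eqref{eq:step},
\begin{equation}\label{eq:squeeze}
C^{-p}\,h_{m+p(q+1)}\le h_k\le C^p\,h_{m+pq}.
\end{equation}
Since $q/k\to1/p$, it follows that $h_k^{1/k}\to\beta^{1/p}$, and this number belongs to $\{1,\rho(f_1),\dots,\rho(f_s)\}$.
\end{proof}

The same proof gives the exact order of growth. It also recovers, without Baker's theorem, the result of \cite{Sil,Lin} on dense orbits. Here one uses the equality $\delta(\varphi)=\rho(A)$ from \cite{HP}.

\begin{cor}
In the setting of Theorem A, let $P\in X_\varphi(\Qbar)$.
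\begin{enumerate}
\item There is an integer $\ell\ge0$ such that $h^+(\varphi^k(P))\asymp k^\ell\alpha_\varphi(P)^k$ for $k\ge1$.
\item If the orbit of $P$ is Zariski dense in $X$, then $\alpha_\varphi(P)=\rho(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $\varphi^m(P)$ is a torsion point of $O_\sigma$, then $h_k$ is bounded and we take $\ell=0$. Otherwise the Jordan form of $B$ gives $\norm{B^q}\asymp q^\ell\rho(B)^q$ for some $\ell$, and we combine this with \eqref{eq:growth} and \eqref{eq:squeeze}.

(2) In the proof of Lemma~\ref{lem:orbit}, $\va\ne0$ implies $A\va\neq0$. So $\varphi$ maps points of $X\setminus\T$ into $X\setminus\T$, and a point with dense orbit must lie in $\T$. It is not torsion, since its orbit is infinite. Take $\psi=\varphi_A$, $x=P$ and $F=\det(tI-A)$ in the proof of Proposition~\ref{prop:torus}, and let $\chi$ be the characteristic polynomial of $B$. Then $\chi(\psi)$ maps $\Gamma$ into the finite group $\ker L$, of order $e$, say. So $\varphi_{e\chi(A)}$ is trivial on the dense subgroup $\Gamma$, which forces $\chi(A)=0$. As also $F(B)=0$, the maps $A$ and $B$ have the same set of eigenvalues, and $\alpha_\varphi(P)=\rho(B)=\rho(A)$.
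\end{proof}

\begin{thebibliography}{BCH}

\bibitem[AV]{AV}
D.~Allcock and J.~D. Vaaler, \emph{A Banach space determined by the Weil height}, Acta Arith. \textbf{136} (2009); arXiv:0808.1038.

\bibitem[BCH]{BCH}
J.~P. Bell, S.~Chen and E.~Hossain, \emph{Rational dynamical systems, $S$-units, and $D$-finite power series}, Algebra Number Theory \textbf{15} (2021); arXiv:2005.04281.

\bibitem[BG]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Ful]{Ful}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[HP]{HP}
B.~Hasselblatt and J.~Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1375--1397.

\bibitem[KS]{KS}
S.~Kawaguchi and J.~H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

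\bibitem[Lin]{Lin}
J.-L. Lin, \emph{On the arithmetic dynamics of monomial maps}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1704.02661, whose numbering we follow.

\bibitem[Mat]{Mat}
Y.~Matsuzawa, \emph{Recent advances on Kawaguchi--Silverman conjecture}, arXiv:2311.15489.

\bibitem[MS]{MS}
Y.~Matsuzawa and K.~Sano, \emph{Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1802.03173.

\bibitem[Neu]{Neu}
J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Sil]{Sil}
J.~H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678; arXiv:1111.5664.

\end{thebibliography}

\end{document}
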